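\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\DeclareMathOperator{\Int}{Int}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Periodic symplectomorphisms of the ball without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic map of Euclidean space has a fixed point if its order is a prime power (Smith). For every other order there are smooth maps without fixed points (Conner--Floyd, Kister). Cotangent lifts of the known smooth examples give symplectic examples on $\R^{2n}$ for $2n\ge14$, but none on a ball of finite volume. We prove that {\it if $m$ is not a prime power and $2n\ge8$, then both the open unit ball $B^{2n}$ and $\R^{2n}$ have a symplectomorphism of order $m$ without fixed points}. The bound $8$ is sharp when $m$ has two prime divisors. Moreover, {\it a finite group acts symplectically without fixed points on some open ball if and only if its order is not a prime power}. The proof combines equivariant gradient maps of degree zero with Murphy's theorem on loose Legendrian embeddings.
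\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Denote by $B^{2n}$ the open unit ball in $\R^{2n}=\C^n$, with the standard symplectic form $\omega$. A {\bf fixed point} of a group action is a point fixed by all elements of the group. We count $1$ as a prime power.

P.~A.~Smith proved that a group of prime power order acting on $\R^k$ has a fixed point, and asked what happens for other orders, see \cite{Sm60}. We study this problem for symplectic actions.

\medskip\noindent
{\bf Theorem \ref{t:main}'.} {\it If $m$ is not a prime power and $n\ge7$, then $\R^n$ has a diffeomorphism of order $m$ without fixed points. Hence $\R^{2n}=T^*\R^n$ has a symplectomorphism of order $m$ without fixed points.}
\medskip

The diffeomorphisms were constructed by Conner--Floyd \cite{CF59}, Kister \cite{Ki63} and, for $n=7$, Haynes--Kwasik--Mast--Schultz \cite{HKMS}. See also \cite[Chapter I]{Br72} and \cite[\S4]{Ed}. This argument does not apply to $B^{2n}$, which has finite volume. Our main result covers the ball and lowers the dimension.

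\begin{theorem}\label{t:main}
Let $m$ be not a prime power, and let $B$ be either $B^{2n}$ or $\R^{2n}$.

(a) If $2n\ge8$, then $B$ has a symplectomorphism of order $m$ without fixed points.

(b) If $2n<8$ and $m$ has exactly two prime divisors, then every symplectomorphism of $B$ of order $m$ has a fixed point.
\end{theorem}

\begin{theorem}\label{t:groups}
A finite group acts on $B^{2n}$, for some $n$, symplectically and without fixed points if and only if its order is not a prime power.
\end{theorem}

\begin{remark}[earlier work and scope]
(a) The existence statements are the new part. Theorem \ref{t:main}.b is classical in substance, cf.\ \cite{Sm60}; a short proof is included in \S\ref{s:ded}.

(b) Symplectomorphisms of the open ball without fixed points, with no condition on the order, go back to Morrison \cite{Mo82}. Karshon and Ziltener \cite{KZ18} proved that a Hamiltonian action of a compact group on a contractible manifold is linearizable if its momentum map is proper. They also pointed out non-linearizable actions on $\R^{2n}$ coming from cotangent lifts. By Theorem \ref{t:main}.a, for $n\ge4$ the symplectomorphism group of $B^{2n}$ has finite cyclic subgroups not conjugate into $U(n)$.

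(c) We do not decide the case in which $2n=6$ and $m$ has three or more prime divisors.
\end{remark}

Our examples are restrictions of unitary actions to invariant open subsets. For an orthogonal representation $V$ denote by $S(V)$ its unit sphere, and by $V_\C=V\oplus iV$ its complexification. A {\bf star-shaped domain} is a non-empty open subset $B$ of a vector space such that $tB\subset B$ for all $t\in[0,1]$.

\begin{theorem}\label{t:cone}
Let $V$ be a faithful orthogonal representation of a finite group $G$, with $\dim V\ge3$. Assume that $S(V)$ contains a finite invariant set whose cardinality is $1$ modulo $|G|$. Let $E$ be a unitary representation of $G$ (possibly zero), and let $B\subset V_\C\oplus E$ be an invariant star-shaped domain. Then there is a closed invariant subset $T$ of $B$ such that $0\in T$ and $B-T$ is symplectomorphic to $B$.
\end{theorem}

\begin{remark}[sources of the method]
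Theorem \ref{t:cone} is proved in \S\ref{s:cone}. Iterating an equivariant map of degree zero in order to remove fixed points is the idea of \cite{CF59}. Such a map can be obtained by pushing orbits of coprime sizes through the origin, as in \cite[\S3]{AKS}. We need a variant in which the map is a gradient (Lemma \ref{l:grad}), because a gradient defines a Legendrian sphere. Removing rays and other closed sets without changing a symplectic manifold is studied by Karshon and Tang \cite{KT}. Our set $T$ is a limit of Lagrangian cones, and we remove it using Murphy's theorem \cite{Mu12}. The main step is Proposition \ref{p:step}.
\end{remark}

\section{Deduction of Theorems \ref{t:main} and \ref{t:groups} from Theorem \ref{t:cone}}\label{s:ded}

If $V^G=0$ and $E^G=0$ in Theorem \ref{t:cone}, then $G$ acts on $B-T\cong B$ faithfully, symplectically and without fixed points.

\begin{proof}[Proof of Theorem \ref{t:main}.a modulo Theorem \ref{t:cone}]
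Write $m=ab$ with coprime $a,b>1$. Let a generator of $G=\Z/m$ act on $V:=\R^2\oplus\R^2$ by the rotations through $2\pi/a$ and $2\pi/b$, and on $E:=\C^{n-4}$ by the scalar $e^{2\pi i/m}$. The two coordinate circles of $S(V)$ consist of orbits of sizes $a$ and $b$, respectively. There are integers $k,l\ge0$ with $ka+lb\equiv1\pmod m$. So $k$ orbits on the first circle and $l$ orbits on the second form the required invariant set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:groups} modulo Theorem \ref{t:cone}]
The `only if' part is Smith's theorem. Suppose that $|G|$ is not a prime power. Let $W$ be the space of functions $G\to\R$ with zero sum, and let $V:=W\oplus W$, $E:=0$. Then $V$ is faithful and $V^G=0$.

For each prime $p$ dividing $|G|$ take a Sylow $p$-subgroup $G_p\ne G$. Subtract from its indicator function the mean value, and normalize. We obtain $w_p\in S(W)$ with stabilizer $G_p$. The points $(w_p\cos t,w_p\sin t)$ lie in infinitely many orbits of size $[G:G_p]$. These indices have greatest common divisor $1$. Hence some finite union of such orbits has cardinality $1$ modulo $|G|$.
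\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.b]
The cyclic group in question is $P\times Q$, where $P$ is a $p$-group and $Q$ is a $q$-group. The fixed sets $F:=B^P$ and $F':=B^Q$ are symplectic submanifolds, closed in $B$. By Smith theory \cite[Chapter III]{Br72} they are acyclic modulo $p$ and modulo $q$, respectively. If $\dim F\le2$ or $F=B$, then $F$ is contractible, so $Q$ has a fixed point in $F$.

In the remaining case $\dim B=6$ and $\dim F=4$. Then $P$ acts on the oriented normal planes of $F$ by a non-trivial character $\nu$. The Pontryagin--Thom construction extends the normal bundle to a $P$-equivariant complex line bundle on $B$, with an equivariant section whose zero set is $F$. In a trivialization of this bundle, the action is given by a cocycle with values in the group $C(B,\C^*)$ of continuous functions. Since $B$ is contractible, $C(B,\C^*)/\C^*$ is a complex vector space. So the cocycle is cohomologous to a character, and restriction to $F$ shows that this character is $\nu$. Thus there is a continuous $\sigma\colon B\to\C$ with zero set $F$ and with $\sigma(gx)=\nu(g)\sigma(x)$ for $g\in P$.

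Suppose that $F\cap F'=\emptyset$. Since $F'$ is acyclic modulo $q$, it is connected and $H^1(F';\Z)=0$. Hence $\sigma|_{F'}=e^\tau$ for a continuous $\tau$. The set $F'$ is $P$-invariant, and $c_g:=\tau(gx)-\tau(x)$ is independent of $x\in F'$. The homomorphism $g\mapsto c_g$ from $P$ to $\C$ is zero, whereas $e^{c_g}=\nu(g)$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:cone}}\label{s:cone}

\begin{lemma}[Excision]\label{l:exc}
Let $T$ be a closed subset of a symplectic manifold $M$. Suppose that for all compact sets $C\subset M-T$ and $K\subset M$ there is a symplectomorphism $\psi$ of $M$ which is the identity on $C$ and satisfies $\psi(T)\cap K=\emptyset$. Then $M-T$ is symplectomorphic to $M$.
\end{lemma}

\begin{proof}
Take increasing sequences of compact sets $C_j\subset M-T$ and $K_j\subset M$ whose interiors cover $M-T$ and $M$, with $K_0=\emptyset$. We construct symplectomorphisms $\Psi_j$ of $M$ with $\Psi_j(T)\cap K_j=\emptyset$, starting with the identity $\Psi_0$. Given $\Psi_{j-1}$, take $\psi$ for
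$$C:=C_j\cup\Psi_{j-1}^{-1}(K_{j-1})\quad\text{and}\quad K:=\Psi_{j-1}^{-1}(K_j),$$
and set $\Psi_j:=\Psi_{j-1}\circ\psi$. Then $\Psi_j=\Psi_{j-1}$ on $C_j$ and $\Psi_j^{-1}=\Psi_{j-1}^{-1}$ on $K_{j-1}$. So the maps $\Psi_j$ stabilize on each compact subset of $M-T$. Their inverses stabilize on each compact subset of $M$, with values in $M-T$. The two limits are mutually inverse symplectomorphisms.
\end{proof}

From now on $G$ and $V$ are as in Theorem \ref{t:cone}. Denote $\Sigma:=S(V)$ and $S:=S(V_\C)$. In the coordinates $q+iy$ on $V_\C$ let
$$\lambda:=\tfrac12\bigl(\langle q,dy\rangle-\langle y,dq\rangle\bigr),\qquad\alpha:=\lambda|_S.$$
Then $d\lambda=\omega$, the form $\alpha$ is contact, and the map $(0,\infty)\times S\to V_\C-\{0\}$, $(s,w)\mapsto\sqrt s\,w$, pulls $\lambda$ back to $s\alpha$.

An {\it admissible sphere} is the image of an equivariant Legendrian embedding $\Sigma\to S$. For example, $\Sigma$ itself is admissible. Given a star-shaped domain $B\subset V_\C$ and $X\subset S$, denote
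$$cX:=B\cap\{tx:\ t\ge0,\ x\in X\}.$$
A Hamiltonian diffeomorphism is {\it supported in} $U$ if it is generated by a time-dependent function with compact support in $U$.

\begin{proposition}\label{p:step}
Let $B\subset V_\C$ be a star-shaped domain and $K\subset B$ a compact set. Let $\Lambda$ be an admissible sphere, $N$ an open neighborhood of $\Lambda$ in $S$, and $U$ an open neighborhood of $c\Lambda$ in $B$. Then there are an admissible sphere $\Lambda'\subset N$ and a Hamiltonian diffeomorphism $\psi$ supported in $U$ such that $\psi(c\Lambda')\cap K=\emptyset$.
\end{proposition}

Here $\psi$ is not required to be equivariant.

\begin{proof}[Proof of Theorem \ref{t:cone} modulo Proposition \ref{p:step}]
First let $E=0$. Take compact sets $K_1\subset K_2\subset\ldots$ in $B$ whose interiors cover $B$. We construct admissible spheres $\Lambda_j$ and their compact invariant neighborhoods $N_j\subset S$, starting with $\Lambda_1:=\Sigma$ and $N_1:=S$. Apply Proposition \ref{p:step} to $K_j$, $\Lambda_j$, $\Int N_j$ and the open set
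$$U_j:=c(\Int N_j)\cup\{z\in B:\ |z|<1/j\}.$$
We obtain $\Lambda_{j+1}$ and $\psi_j$. The compact set $\psi_j^{-1}(K_j)$ misses $c\Lambda_{j+1}$. So it misses $0$, and its radial projection to $S$ misses $\Lambda_{j+1}$. Choose $N_{j+1}\subset N_j$ disjoint from this projection.

The set $T:=\bigcap_jcN_j$ is closed and invariant, and contains $0$. We have $\psi_j(T)\cap K_j=\emptyset$. Every compact subset of $B-T$ misses $U_j$ for large $j$, so $\psi_j$ is the identity on it. Hence Lemma \ref{l:exc} applies.

For arbitrary $E$ carry out this construction in $B\cap V_\C$. If $H_t(z)$ generates $\psi_j$, replace it by $H_t(z)\gamma_j(w)$, where $\gamma_j\colon E\to\R$ equals $1$ near $0$ and vanishes for $|w|\ge\delta_j$. For sufficiently small $\delta_j<1/j$ this function has compact support in $B$. Its flow preserves $B\cap V_\C$ and restricts there to the old flow. So Lemma \ref{l:exc} applies to the same $T$ in $B$.
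\end{proof}

It remains to prove Proposition \ref{p:step}. The sphere $\Lambda'$ will lie very close to $\Lambda$ and will project to $\Lambda$ with degree zero. We first construct a model for it.

\begin{lemma}\label{l:grad}
There is a smooth invariant function $u\colon V-\{0\}\to\R$, positively homogeneous of degree $2$ and without critical points, such that the map $\nabla u/|\nabla u|\colon\Sigma\to\Sigma$ has degree zero.
\end{lemma}

\begin{proof}
Take an invariant set of $1+k|G|$ points in $\Sigma$, where $k\ge0$. Surround its points by disjoint small closed balls of equal radius. Since $V$ is faithful, there is a further ball whose $|G|$ translates are disjoint from each other and from the previous balls. Since $\dim\Sigma\ge2$, this ball contains a smooth handlebody with one $0$-handle and $k+1$ handles of index $1$. Let $\Omega$ be the union of the first balls and of all translates of the handlebody. Then $\Omega$ is invariant and
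$$\chi(\Omega)=1+k|G|-k|G|=1.$$

By averaging we obtain a smooth invariant function $f$ on $\Sigma$ such that $\Omega=\{f\le0\}$ and $0$ is a regular value. Set $u(x):=|x|^2f(x/|x|)$. On $\Sigma$ we have $\nabla u=F_0$, where
$$F_t(x):=(2f(x)+t)\,x+\nabla f(x).$$
The two summands are orthogonal, so $F_0$ has no zeros.

To compute the degree, we may replace $f$ by a $C^1$-close Morse function (not necessarily invariant) which coincides with $f$ near $\partial\Omega$. For large $t$ the map $F_t/|F_t|$ has degree $1$. The zeros of $(t,x)\mapsto F_t(x)$ with $t\ge0$ are the pairs $(-2f(x),x)$, where $x$ is a critical point of $f$ in $\Omega$. At such a zero the derivative sends $\partial/\partial t$ to $x$ and acts on $T_x\Sigma$ as the Hessian of $f$. Therefore
$$1-\deg\frac{F_0}{|F_0|}=\sum_x(-1)^{\operatorname{ind}x}=\chi(\Omega)=1.\qedhere$$
\end{proof}

Let $J:=\Sigma\times V\subset V\oplus V=V_\C$, with the form $\alpha_0:=\lambda|_J$ and the projection $\pi\colon J\to\Sigma$. In the coordinates $\zeta=\frac12\langle q,y\rangle$ and $p=y-\langle q,y\rangle q$ we have $\alpha_0=d\zeta-\langle p,dq\rangle$. So $J$ is the $1$-jet space $T^*\Sigma\times\R$, with zero section $\Sigma\times0$. The equivariant map $\mu_\varepsilon(q,y):=(q,\varepsilon y)$ satisfies $\mu_\varepsilon^*\alpha_0=\varepsilon\alpha_0$.

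A {\it formal Legendrian embedding} is a smooth embedding together with a homotopy of its differential, through bundle monomorphisms, to a Legendrian one. A {\it formal isotopy} is a path of such objects. By the homotopy lifting property, a smooth isotopy starting at a formal Legendrian embedding lifts to a formal isotopy. A connected Legendrian submanifold is {\it loose} if it has a certain local model, called a loose chart. We use only the following properties \cite{Mu12}, \cite[Chapter 7]{CE12}.

\begin{theorem}[Murphy]\label{t:murphy}
Consider embeddings of a closed connected $d$-manifold into a contact $(2d+1)$-manifold, where $d\ge2$.

(a) If an open set $O$ meets the image of a Legendrian embedding, then a smooth isotopy supported in $O$ changes this embedding to a Legendrian one with a loose chart in $O$.

(b) Every formal Legendrian embedding is formally isotopic to a loose Legendrian embedding.

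(c) Formally isotopic loose Legendrian embeddings are isotopic through Legendrian embeddings.
\end{theorem}

\begin{lemma}\label{l:model}
There is an equivariant Legendrian embedding $\iota\colon\Sigma\to J$ with the following property. For every closed disk $D\subset\Sigma$ of full dimension, a compactly supported contact isotopy of $J$ moves $\iota(\Sigma)$ into $\pi^{-1}(D)$.
\end{lemma}

\begin{proof}
Take $u$ from Lemma \ref{l:grad} and define
$$\iota_0(x):=\frac{(\nabla u(x),\,x)}{|\nabla u(x)|}\in J.$$
This map is equivariant. It is an embedding because normalizing its second component gives back $x$. By Euler's identity $\langle x,\nabla u\rangle=2u$, so $\langle x,d\nabla u\rangle=du=\langle\nabla u,dx\rangle$. Hence
$$\iota_0^*\alpha_0=\frac{\langle\nabla u,dx\rangle-\langle x,d\nabla u\rangle}{2|\nabla u|^2}=0.$$

Take a point of $\iota_0(\Sigma)$ with trivial stabilizer, and a small neighborhood $O$ of it with pairwise disjoint translates. Apply Theorem \ref{t:murphy}.a in $O$, and copy this modification to the translates of $O$. We obtain an equivariant loose Legendrian embedding $\iota$, smoothly isotopic to $\iota_0$.

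The first component of $\iota_0$ has degree zero, so it is smoothly homotopic to a constant map into $\Int D$. If we keep the second component fixed, this homotopy becomes a smooth isotopy. Thus $\iota$ is formally isotopic to a formal Legendrian embedding into $\pi^{-1}(\Int D)$. By Theorem \ref{t:murphy}.b, applied in $\pi^{-1}(\Int D)$, we may take the latter embedding to be a loose Legendrian one. Now apply Theorem \ref{t:murphy}.c in $J$, and then the Legendrian isotopy extension theorem.
\end{proof}

The following two facts are standard.

\begin{lemma}\label{l:std}
(a) An equivariant Legendrian embedding $\Sigma\to S$ extends to an equivariant open embedding $e$ of a neighborhood of $\Sigma\times0\subset J$ into $S$ such that $e^*\alpha=\alpha_0$.

(b) Let $L$ be an isotropic submanifold of a symplectic manifold, closed as a subset. Let $X$ be a compactly supported vector field on $L$, and $U$ an ambient neighborhood of its support. Then the flow of $X$ extends to a Hamiltonian flow supported in $U$.
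\end{lemma}

\begin{proof}
(a) Let $\Lambda$ be the image. Exponentiating a small disk bundle in $iT\Lambda$ gives an invariant hypersurface $Y\subset S$ transverse to the Reeb field. The form $d\alpha|_Y$ is symplectic, and $\Lambda$ is Lagrangian in $Y$. By the equivariant Weinstein theorem we may shrink $Y$ and identify it with a disk bundle in $T^*\Sigma$ so that $\alpha|_Y+\langle p,dq\rangle$ is closed. This form restricts to zero on $\Lambda$. So it equals $d\eta$ for a unique function $\eta$ vanishing on $\Lambda$, and $\eta$ is invariant. Spread $Y$ by the Reeb flow, with time coordinate $t$. Then $\alpha=d(t+\eta)-\langle p,dq\rangle$, and we set $\zeta:=t+\eta$.

(b) The covectors $\omega(X,\cdot)$ along $L$ vanish on $TL$. So they form the differential along $L$ of a function vanishing on $L$. Multiply this function by a cutoff which is compactly supported in $U$ and equals $1$ near the support of $X$.
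\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
After rescaling we may assume that $B$ contains the closed ball of radius $2$. Take $e$ from Lemma \ref{l:std}.a, and use it to identify $\Lambda$ with $\Sigma$. We construct $\psi$ as a composition $\theta\circ\kappa\circ\varphi$.

\smallskip
{\it Construction of $\theta$ and $D$.}
Take $v\in\Lambda$. The interval $B\cap\R v$ is isotropic, and $U$ contains the ray $cv$ together with a neighborhood of $0$. Slide this ray along itself using Lemma \ref{l:std}.b. We obtain a Hamiltonian diffeomorphism $\theta$ supported in $U$ such that the compact set $K':=\theta^{-1}(K)$ misses $cv$. Then $K'$ also misses $cD$ for a small closed disk $D\subset\Lambda$ around $v$.

\smallskip
{\it Construction of $a$ and of the maps $\varphi_b$.}
Let $\Gamma_0:=\iota(\Sigma)$. By Lemma \ref{l:model}, a contact isotopy moves $\Gamma_0$ to some $\Gamma_1\subset\pi^{-1}(D)$. Take a compact set $A\subset J$ containing $\Gamma_0$ and the support of the isotopy. Lift the isotopy to the symplectization $\bigl((0,\infty)\times J,\ d(s\alpha_0)\bigr)$. The lift is generated by a function $sh_t$, $t\in[0,1]$, with $h_t$ supported in $A$, and commutes with dilations of $s$. So there is $a\in(0,1)$ such that the ratio of any two values of $s$ on one trajectory lies in $[a,1/a]$.

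For $b\in(0,a)$ take a function $\beta_b(s)$ which has compact support in $(0,2)$ and equals $1$ near $[ab,1]$. Let $\varphi_b$ be the time-one map of $\beta_b(s)sh_t$. A trajectory of the lift which ends at a point with $b\le s\le a$ stays in $\{ab\le s\le1\}$. So it is also a trajectory of the cut-off flow. Moreover, $\varphi_b$ preserves $(0,\infty)\times A$. Hence
$$\varphi_b\bigl((0,\infty)\times\Gamma_0\bigr)\ \subset\ \bigl((0,b]\times A\bigr)\cup\bigl([b,a]\times\Gamma_1\bigr)\cup\bigl([a,\infty)\times A\bigr).\eqno(*)$$
Note that $a$ does not depend on $b$.

\smallskip
{\it Construction of $\kappa$.}
The set $L:=c\Lambda-\{0\}$ is a Lagrangian submanifold, closed in $B-\{0\}$. Let $L_a:=\{z\in L:\ |z|^2\ge a\}$. Take a compactly supported function $\rho\ge0$ on $L$ which equals $1$ on the compact set
$$L_a\cap\{tz:\ z\in K'\cap L,\ 0\le t\le1\}.$$
The flow of the vector field $\rho(z)z$ preserves each ray of $L$. If it takes a point of $L_a$ into $K'$ in time $\tau>0$, then $\rho=1$ along the whole trajectory, so the endpoint has norm at least $e^\tau\sqrt a$. This is impossible for large $\tau$.

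By Lemma \ref{l:std}.b we obtain a Hamiltonian diffeomorphism $\kappa$, supported in $U-\{0\}$, such that $\kappa(cD)=cD$ and $\kappa(L_a)\cap K'=\emptyset$. So the compact set $K'':=\kappa^{-1}(K')$ satisfies
$$K''\cap(cD\cup L_a)=\emptyset.\eqno(**)$$
In particular, $0\notin K''$. Fix $0<b<a<r$ such that $b<|z|^2<r$ for all $z\in K''$.

\smallskip
{\it Construction of $\Lambda'$ and $\varphi$.}
Let $A'$ be a relatively compact open neighborhood of $A$. For small $\varepsilon>0$ define the open embedding
$$\Phi_\varepsilon\colon(0,\infty)\times A'\to V_\C,\qquad\Phi_\varepsilon(s,w):=\sqrt s\ e(\mu_\varepsilon w).$$
We have $|\Phi_\varepsilon(s,w)|^2=s$ and $\Phi_\varepsilon^*\omega=\varepsilon\,d(s\alpha_0)$. As $\varepsilon\to0$, these maps converge to $\Phi_0(s,w):=\sqrt s\,\pi(w)$ uniformly on compact sets.

The map $\Phi_0$ sends $\operatorname{supp}\beta_b\times A$ into $c\Lambda\subset U$. By $(**)$, it sends the compact set
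$$Z:=\bigl([b,a]\times\Gamma_1\bigr)\cup\bigl([a,r]\times A\bigr)$$
into $V_\C-K''$. So we can fix $\varepsilon>0$ such that
$$\Lambda':=e(\mu_\varepsilon\Gamma_0)\subset N,\qquad\Phi_\varepsilon(\operatorname{supp}\beta_b\times A)\subset U,\qquad\Phi_\varepsilon(Z)\cap K''=\emptyset.$$
The sphere $\Lambda'$ is admissible, because $\iota$ is an equivariant Legendrian embedding, and $\mu_\varepsilon$ and $e$ are equivariant contact embeddings. Let $\varphi:=\Phi_\varepsilon\circ\varphi_b\circ\Phi_\varepsilon^{-1}$, extended by the identity. This map is generated by $\varepsilon\,(\beta_bsh_t)\circ\Phi_\varepsilon^{-1}$, so it is a Hamiltonian diffeomorphism supported in $U$.

\smallskip
{\it Proof that $\psi(c\Lambda')\cap K=\emptyset$.}
We have $\varphi(0)=0$ and $c\Lambda'-\{0\}\subset\Phi_\varepsilon\bigl((0,\infty)\times\Gamma_0\bigr)$. So by $(*)$ every point $z\in\varphi(c\Lambda')$ has $|z|^2\le b$, or has $|z|^2\ge r$, or lies in $\Phi_\varepsilon(Z)$. In each case $z\notin K''=(\theta\circ\kappa)^{-1}(K)$. Thus $\psi:=\theta\circ\kappa\circ\varphi$ is as required.
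\end{proof}

\end{document}
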